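\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}\newcommand{\lam}{\lambda}
\newcommand{\D}{\mathcal D}\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}\newcommand{\NH}{\mathbb A}
\newcommand{\hh}{\hat h}\newcommand{\hU}{\widehat U}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Nil-Hecke algebras and simple modules with regular nilpotent
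$p$-character in arbitrary characteristic
\footnotetext{{\it 2020 Mathematics Subject Classification.} 17B50, 17B35, 14M15.}
\footnotetext{{\it Key words and phrases.} Reduced enveloping algebra,
baby Verma module, bad prime, nil-Hecke algebra, diagram automorphism.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use divided difference operators to find the dimension of every simple
module with regular nilpotent $p$-character over the Lie algebra of a
connected reductive group, with no restriction on the characteristic $p$.
The answer involves the rank of a restriction map between the mod $p$
cohomology rings of two flag varieties. Under the standard hypotheses on
$p$ the problem was solved in [E. Friedlander \& B. Parshall, Amer. J.
Math. 110 (1988) 1055--1093], and $\mathfrak{sl}_n$ with $p\mid n$ was
treated in [J. C. Jantzen, J. Lie Theory 27 (2017) 969--981]. We then
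evaluate the rank in all cases. The length of a baby Verma module turns out
to be the order of a group of diagram automorphisms times an explicit power
of $p$. For instance, in type $E_8$ and characteristic $2$ the simple
modules have dimensions $2^{120}$, $2^{119}$ and $2^{116}$.
\end{abstract}

\section{Introduction}

A central problem about the Lie algebra $\g$ of a reductive group in
characteristic $p$ is to compute the dimensions of its simple modules. Each
simple module has a $p$-character $\chi\in\g^*$, and since the work of
Weisfeiler--Kac (\cite{WK}) the problem has been studied one coadjoint orbit
at a time. Premet (\cite{P}) proved the divisibility conjectured in
\cite{WK} under the standard hypotheses of \cite[6.3]{J1}, which require $p$
to be good. Bezrukavnikov--Mirkovi\'c--Rumynin (\cite{BMR}) related the
modules to sheaves on Springer fibres when $p$ exceeds the Coxeter number.
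The basic example in this theory is that of a regular nilpotent $\chi$.
Under the standard hypotheses, Friedlander--Parshall (\cite{FP}) showed that
all baby Verma modules for such a $\chi$ are simple. Thus all simple modules
have dimension $p^N$, where $N$ is the number of positive roots.

Much less is known without these hypotheses. Jantzen (\cite{J2}) described
the restriction of simple $\mathfrak{gl}_n$-modules to $\mathfrak{sl}_n$ when
$p\mid n$. The deformation method of Premet--Skryabin (\cite{PS}) gives
powers of $p$ that divide the dimensions, and Westaway (\cite{W}) determined
the blocks in a number of bad characteristics. To our knowledge, the
dimensions themselves have remained unknown for bad primes outside small
rank, even when $\chi$ is regular nilpotent.

In this paper we solve the regular nilpotent case for all connected
reductive groups and all primes. We deform a baby Verma module to a
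projective module and show that the endomorphism ring of the deformation is
a twisted nil-Hecke algebra. The length of the baby Verma module is then a
product of two factors. The first is of the kind familiar from Clifford
theory: it counts automorphisms of an extended Dynkin diagram that fix the
label of the module. The second measures the failure of a restriction map in
the mod $p$ cohomology of flag varieties to be surjective. It can differ
from $1$ only for bad $p$, and it is unbounded for $p=2$.

Section 2 sets up the notation and the known tools, namely the nil-Hecke
ring, the trace form of the enveloping algebra and crystalline differential
operators. In Section 3 we state the structure theorem for the endomorphism
ring (Theorem \ref{main1}) and the dimension formula (Theorem \ref{main2}).
They are proved in Sections 4 and 5. Section 6 turns the formula into
explicit numbers in every type (Theorem \ref{main3}).

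\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $G$ a
connected reductive group over $k$. Fix a maximal torus $T$ and opposite
Borel subgroups $B=TV^+$ and $TV^-$, with $V^\pm$ unipotent. Let $X$ and $Y$
be the character and cocharacter lattices, $\Phi\supset\Phi^+$ the roots of
$G$ and $B$, $W$ the Weyl group and $\rho$ the half sum of $\Phi^+$. Put
$N=|\Phi^+|$. Write $\g=\n^-\oplus\ft\oplus\n$ and $\bb=\ft\oplus\n$, where
$\ft=Y\otimes k$. Choose Chevalley root vectors $e_\alpha,f_\alpha$ with
$[e_\alpha,f_\alpha]=h_\alpha:=\alpha^\vee\otimes1$.

Let $U$ be the enveloping algebra of $\g$, $Z_p$ its $p$-centre, and $U_\xi$
the reduced enveloping algebra for $\xi\in\g^*$. A $p$-character is called
{\it regular nilpotent} if it is conjugate to the form $\chi$ given by
$$
\chi(\bb)=0,\qquad \chi(f_\alpha)=\begin{cases}1&\text{if $\alpha$ is simple,}\\
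0&\text{otherwise.}\end{cases}
$$
For $\lam\in\Lambda:=X/pX\subset\ft^*$, the {\it baby Verma module}
$Z(\lam)=U_\chi\otimes_{U_0(\bb)}k_\lam$ has dimension $p^N$. It is free of
rank one over $U_\chi(\n^-)$. The substitution $f\mapsto f+\chi(f)$
identifies this algebra with the local algebra $U_0(\n^-)$. Hence $Z(\lam)$
has a simple head $L(\lam)$. Every simple $U_\chi$-module is of this form.

The group $W$ acts on $\Lambda$ by $w\cdot\lam=w(\lam+\rho)-\rho$. Set
$$
W_\lam=\{w\in W\mid w\cdot\lam=\lam\},\qquad
\Phi_\lam=\{\alpha\in\Phi\mid\langle\lam+\rho,\alpha^\vee\rangle\in p\Z\}.
$$
Then $W_\lam=W(\Phi_\lam)\rtimes\Omega_\lam$, where $\Omega_\lam$ is the
stabilizer in $W_\lam$ of $\Phi_\lam^+=\Phi_\lam\cap\Phi^+$.

There is a surjection $G'\to G$ whose kernel is a central torus, such that
$G'$ has simply connected derived group. It is surjective on Lie algebras,
and $X$ is a direct summand of the character lattice of $G'$. Passing to
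$G'$ therefore changes none of $Z(\lam)$, $W_\lam$, $\Phi_\lam$. {\it In the
constructions and proofs below we assume that the derived group of $G$ is
simply connected.} In particular $h_\alpha\ne0$ for all $\alpha$.
\smallskip

We first recall the nil-Hecke ring. Let $G^\vee$ be the complex reductive
group with character lattice $Y$ and roots $\Phi^\vee$, and let $T^\vee$ be
its maximal torus. The closed subsystem $\Phi_\lam^\vee$ defines a connected
reductive subgroup $G_\lam^\vee\supset T^\vee$. Let $\B$ be the flag variety
of $G^\vee$. The $G_\lam^\vee$-orbit $\B_\lam$ of its base point is the flag
variety of $G_\lam^\vee$. Put $S=\Sym_\Z Y$, and let $\NH$ be the subring of
$\mathrm{Frac}(S)\rtimes W$ generated by $S$ and the divided differences
$\partial_\alpha=(\alpha^\vee)^{-1}(1-s_\alpha)$, $\alpha\in\Phi$
(\cite{D}). Let $\NH_\lam$ be the subring generated by $S$ and the
$\partial_\beta$ with $\beta\in\Phi_\lam$.

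\begin{lem}[\cite{KK}, \cite{A}]\label{KK}
The left $S$-module $\NH$ is free of rank $|W|$. It is dual to
$H^*_{T^\vee}(\B;\Z)$, an element $w\in W$ acting as evaluation at the
corresponding fixed point. The same holds for $\NH_\lam$, $W(\Phi_\lam)$ and
$\B_\lam$. Consequently $k\otimes_S\NH_\lam\to k\otimes_S\NH$ is dual to the
restriction map $H^*(\B;k)\to H^*(\B_\lam;k)$.
\end{lem}

Next, $U$ is free over $Z_p$ on the PBW monomials with all exponents less
than $p$. Here we use the root vectors and a basis of $Y$. Let
$\tau:U\to Z_p$ take the coefficient of the monomial with all exponents
$p-1$. On each $U_\xi$ this is the projection to the one-dimensional top
quotient of the PBW filtration. Since $\det\Ad=1$, the form $\tau$ is
compatible with conjugation by $G$ and satisfies $\tau(uu')=\tau(u'u)$.

Extend $\xi\in\ft^*$ to $\g$ by zero on the root spaces. Call $\mu\in\ft^*$
a $\xi$-weight if $\mu(x)^p-\mu(x)=\xi(x)^p$ for $x\in Y$, and let
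$Z_\xi(\mu)$ be the corresponding baby Verma module. Put
$$
\gamma(\mu)=\prod_{\alpha\in\Phi^+}
\Bigl(1-\bigl(\mu(h_\alpha)+\langle\rho,\alpha^\vee\rangle\bigr)^{p-1}\Bigr).
$$
The next lemma goes back to Rudakov \cite{R}; see also \cite{FP}. We include
the argument because we need it for every $p$.

\begin{lem}\label{trace}
If $\gamma(\mu)\ne0$, then $Z_\xi(\mu)$ is simple. If $\xi(h_\alpha)\neq0$
for all $\alpha$, then $U_\xi=\prod_\mu\End_kZ_\xi(\mu)$ and
$\tau=\pm\sum_\mu\gamma(\mu)^{-1}\tr_{Z_\xi(\mu)}$, where $\mu$ runs over the
$\xi$-weights.
\end{lem}

\begin{proof}
A reduced word for the longest element of $W$ gives an ordering
$\beta_1,\dots,\beta_N$ of $\Phi^+$ and Borel subalgebras
$\bb=\bb_0,\dots,\bb_N$, where $\bb_j$ arises from $\bb_{j-1}$ on replacing
$\beta_j$ by $-\beta_j$. Let $Z_j$ be induced from the weight
$\mu+\beta_1+\dots+\beta_j$ of $\bb_j$, with generator $v_j$. There are
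homomorphisms
$$
Z_{j-1}\to Z_j,\quad v_{j-1}\mapsto e_{\beta_j}^{p-1}v_j;\qquad
Z_j\to Z_{j-1},\quad v_j\mapsto f_{\beta_j}^{p-1}v_{j-1}.
$$
By the $\mathfrak{sl}_2$ relations, their composite on $Z_{j-1}$ is the
factor of $\gamma(\mu)$ indexed by $\beta_j$. Composing all these maps gives
$\mathbf{ef}v_0=\gamma(\mu)v_0$, where $\mathbf e=\prod e_\alpha^{p-1}$ and
$\mathbf f=\prod f_\alpha^{p-1}$ span the socles of $U_0(\n)$ and
$U_0(\n^-)$.

Suppose $\gamma(\mu)\ne0$. Every nonzero submodule contains $\mathbf fv_0$,
so $Z_\xi(\mu)$ is simple. It is also free of rank one over $U_0(\n)$, so it
determines $\mu$.

If all $\xi(h_\alpha)\ne0$, then no $\mu(h_\alpha)$ lies in $\F_p$, and all
$\gamma(\mu)\ne0$. Counting dimensions gives the decomposition of $U_\xi$.
Thus $\tau$ is a linear combination of the traces. Let $1_\mu\in U_\xi(\ft)$
be the primitive idempotent of $\mu$. Then $\tau(\mathbf{ef}1_\mu)=\pm1$,
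while $\mathbf{ef}1_\mu$ has trace $\gamma(\mu)$ on $Z_\xi(\mu)$ and trace
$0$ on the other simple modules. This determines the coefficients.
\end{proof}

Now consider the projective morphism
$\pi:\X=G\times^B\n^\perp\to\g^*$, $(g,\xi)\mapsto g\xi$, and the chart
$\X_0=V^-\times\n^\perp$. All these objects, and the point $\chi$, are
defined over $\F_p$. We use this to identify them with their Frobenius
twists, so that $Z_p=k[\g^*]$. Let $(O,\m)$ be the completion of $Z_p$ at
$\chi$, and $(R,\m_R)$ the completion of $k[\X_0]$ at $(1,\chi)$. Denote
their fraction fields by $F$ and $K$. For $x\in\ft$ let $\hat x\in\m_R$ be
the function $(u,\xi)\mapsto\xi(x)$, and put
$$
\Delta=\prod_{\alpha\in\Phi^+}\hh_\alpha,\qquad
\Delta_\lam=\prod_{\beta\in\Phi_\lam^+}\hh_\beta .
$$

\begin{lem}\label{geom}
The ring $R$ is a free $O$-module of rank $|W|$. The extension $K/F$ is
Galois with group $W$, which preserves $R$ and satisfies
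$w(\hat x)=\widehat{wx}$. Moreover
$\{y\in K\mid\Tr_{K/F}(yR)\subset O\}=\Delta^{-1}R$.
\end{lem}

\begin{proof}
Suppose that $\chi$ kills $\Ad(u\dot w)\n$, where $u\in V^+$ and $w\in W$.
For simple $\alpha$ we have $\chi(\Ad(u)f_\alpha)=1$, so
$f_\alpha\notin\Ad(\dot w)\n$. Hence $w=1$, and $\pi^{-1}(\chi)$ is a single
point. So $R$ is finite over $O$. It is free because both rings are regular
of the same dimension.

Up to a unit, the Jacobian of $\pi$ on $\X_0$ is
$\det\bigl(\xi([e_\alpha,f_\beta])\bigr)_{\alpha,\beta\in\Phi^+}$. This
matrix is triangular when the roots are ordered by height, and its
determinant is $\Delta$. The different of a finite flat complete
intersection is generated by its Jacobian (\cite[Appendix]{MR}). This gives
the last assertion.

The rest is classical (compare \cite{KW}). Let $\ft^*_{\rm rs}\subset\ft^*$
be the nonempty open set where no $h_\alpha$ vanishes. For
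$\xi\in\ft^*_{\rm rs}$, induction on height shows that $u\mapsto u\xi$ is an
isomorphism $V^+\to\xi+\bb^\perp$. Thus $G/T\times\ft^*_{\rm rs}$ is open in
$\X$. The map $\pi$ is \'etale there, and $W$ acts freely on this set over
$\g^*$. If $1\ne u\in V^+\cap\dot wV^-\dot w^{-1}$ and $\alpha$ is a root of
least height occurring in $u$, then $f_\alpha\in\Ad(\dot w)\n$ and
$\xi(\Ad(u)f_\alpha)\ne0$. By the Bruhat decomposition, $\pi^{-1}(\xi)$ is
therefore a single $W$-orbit. So $k(\X)/k(\g^*)$ is Galois with group $W$,
and so is $K=k(\X)\otimes_{k(\g^*)}F$ over $F$. Finally, $R$ is $W$-stable
because it is the integral closure of $O$ in $K$.
\end{proof}

Lastly we recall the deformation of $Z(\lam)$ given by differential
operators. Let $\D$ be the algebra of crystalline differential operators on
the open set $V^-\times T\subset G/V^+$ that are invariant under right
translation by $T$. Then $\D=\mathcal A\otimes\Sym(\ft)$, where $\mathcal A$
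is the Weyl algebra of the affine space $V^-$. The action of $G$ gives a
$V^-$-equivariant homomorphism $\varphi:U\to\D$.

Divide $\D$ by the left ideal generated by the functions on $V^-$ vanishing
at $1$, and let $\delta$ be the class of $1$. The quotient $\D\delta$ is
free of rank one over $U(\n^-)\otimes\Sym(\ft)$, and $\varphi(\n)\delta=0$.
We normalize the generators $x\in\ft$ of the factor $\Sym(\ft)$, by a sign
and an integral shift, so that $\varphi(x)\delta=x\delta$. Then $\D\delta$
is the universal Verma module.

We use the following facts from \cite[\S\S1--2]{BMR}, which hold for all
$p$. The algebra $\D$ is Azumaya of degree $p^N$ over its centre. The $p$-th
powers of functions and the elements $v^p-v^{[p]}$, for vector fields $v$,
generate a central subalgebra isomorphic to $k[\X_0]$. The restriction of
$\varphi$ to $Z_p$ is $\pi^*$. The centre of $\D$ is obtained from $k[\X_0]$
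by adjoining a basis of $Y$, subject to the equations $x^p-x=\hat x$.

These equations split over $R$. Let $\eta:\ft\to\m_R$ be the linear map with
$\eta(x)=-\hat x-\hat x^p-\hat x^{p^2}-\cdots$ for $x\in Y$. Since Azumaya
algebras over $R$ are matrix algebras, we obtain
\begin{equation}\label{split}
\D\otimes_{k[\X_0]}R=\prod_{\lam\in\Lambda}\End_R(M_\lam).
\end{equation}
Here $M_\lam$ is $R$-free of rank $p^N$, and the central element $x\in\ft$
acts on it by $\lam(x)+\eta(x)$. Through $\varphi$, each $M_\lam$ is a module
over $\hU:=U\otimes_{Z_p}O$.

\begin{lem}\label{fibres}
We have $M_\lam/\m_RM_\lam\cong Z(\lam)$. Furthermore
$$
\hU\otimes_OK=\prod_{\lam\in\Lambda}\End_K(M_\lam\otimes_RK),\qquad
\tau=\sum_{\lam\in\Lambda}\gamma_\lam^{-1}\tr_{M_\lam\otimes_RK},
$$
with $\gamma_\lam\in R^\times\,\Delta/\Delta_\lam$.
\end{lem}

\begin{proof}
The specialization of $\D\delta$ at a central character lying over
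$1\in V^-$ is a baby Verma module. It has dimension $p^N$, so it is the
unique simple $\D$-module with that central character. This proves the first
assertion.

Over an algebraic closure $\overline K$, the same argument applies after a
translation by an element of $V^-(\overline K)$. A further conjugation by
$V^+(\overline K)$ moves the $p$-character into $\ft^*_{\rm rs}$. Neither
element depends on $\lam$, and $M_\lam\otimes_R\overline K$ becomes the baby
Verma module of highest weight $\lam+\eta$. So Lemma \ref{trace} applies,
with $\gamma_\lam=\pm\gamma(\lam+\eta)$.

Let $y_\alpha=\langle\lam+\rho,\alpha^\vee\rangle+\eta(h_\alpha)$. If
$\alpha\in\Phi_\lam$, then $y_\alpha\in\m_R$ and $1-y_\alpha^{p-1}$ is a
unit. Otherwise $y_\alpha$ is a unit and
$1-y_\alpha^{p-1}=-\hh_\alpha/y_\alpha$.
\end{proof}

\section{Dimensions of simple $U_\chi$-modules}

We begin with the known answer in good characteristic, and then state our
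first two main results.

\begin{thm}[{\cite[Theorem 4.2]{FP}}, see also \cite{J1}]
Suppose that $G$ has simply connected derived group, that $p$ is good, and
that $\g$ has a nondegenerate $G$-invariant bilinear form. Then every
$Z(\lam)$ is simple.
\end{thm}

Some hypothesis is needed. For $G=\mathrm{SL}_2$ and $p=2$, the assignment
$e,h\mapsto0$, $f\mapsto1$ defines a one-dimensional $U_\chi$-module. In
general the length of $Z(\lam)$ is controlled by the ring
$$
E_\lam:=\End_{\hU}(M_\lam),
$$
which contains $R$ as a subring, usually not a central one.

\begin{thm}\label{main1}
Let $\lam\in\Lambda$.

1) The $\hU$-module $M_\lam$ is projective, and
$\Hom_{\hU}(M_\mu,M_\lam)=0$ unless $\mu\in W\cdot\lam$.

2) For each $w\in W$ there is a $\hU$-isomorphism
$\sigma_w:M_\lam\to M_{w\cdot\lam}$ with $\sigma_wf=w(f)\sigma_w$ for
$f\in R$. For $\beta\in\Phi_\lam$ one can choose $\sigma_{s_\beta}$ so that
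$$
\nabla_\beta:=\hh_\beta^{-1}(1-\sigma_{s_\beta})\in E_\lam .
$$

3) Write each $v\in W_\lam$ as $v=s_{\beta_1}\cdots s_{\beta_r}\omega$, with
$\omega\in\Omega_\lam$ and a chosen reduced word in the simple reflections
of $W(\Phi_\lam)$. Then the elements
$\nabla_v:=\nabla_{\beta_1}\cdots\nabla_{\beta_r}\sigma_\omega$ form a basis
of $E_\lam$ as a left $R$-module.
\end{thm}

The $\sigma_w$ multiply like the elements of $W$ only up to units of $R$, and
we make no claim that the $\nabla_\beta$ satisfy braid relations. The next
theorem shows that these units do not affect the dimensions.

\begin{dfn}
Let $d_\lam$ be the rank of the restriction map
$H^*(\B;\F_p)\to H^*(\B_\lam;\F_p)$, and put $m_\lam=|W_\lam|/d_\lam$.
\end{dfn}

\begin{thm}\label{main2}
Let $G$ be any connected reductive group over $k$, with $p$ arbitrary, and
let $\lam,\mu\in\Lambda$. Then $L(\lam)\cong L(\mu)$ if and only if
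$\mu\in W\cdot\lam$. The module $Z(\lam)$ has exactly $m_\lam$ composition
factors, all isomorphic to $L(\lam)$. In particular
$$
\dim L(\lam)=\frac{d_\lam}{|W_\lam|}\;p^N .
$$
\end{thm}

For example, let $G=\mathrm{SL}_p$ and $\lam=0$. Then $\Phi_\lam$ is empty,
$\B_\lam$ is a point and $W_\lam$ is cyclic of order $p$. So
$\dim L(0)=p^{N-1}$; this is an instance of the reducible restrictions
studied in \cite{J2}. For $G$ of type $E_8$ we always have $\Omega_\lam=1$,
and any drop in dimension comes from the cohomology alone.

\section{Proof of Theorem \ref{main1}}

We construct the intertwiners first and then bound the poles of an arbitrary
endomorphism. The automorphisms in the first proof are a modular form of the
Weyl group symmetries of differential operators on $G/V^+$, which go back to
Gelfand--Kirillov \cite{GK}.

\begin{lem}\label{inter}
For every $\beta\in\Phi$, the automorphism $s_\beta$ of $R$ is the identity
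modulo $\hh_\beta$. Moreover, part 2) of Theorem \ref{main1} holds.
\end{lem}

\begin{proof}
Let $\alpha$ be simple and let $L_\alpha$ be the corresponding Levi subgroup.
Write $V^-=V_\alpha^-\cdot V_{-\alpha}$, where $V_{-\alpha}$ is the root
subgroup and $V_\alpha^-$ is the product of the other negative root
subgroups. Accordingly $\mathcal A=\mathcal A'\otimes k\langle z,\psi\rangle$
with $[\psi,z]=1$. Here $z$ is a linear coordinate on $V_{-\alpha}$ and
$\psi\delta=\varphi(f_\alpha)\delta$. The central element $\psi^p$ is the
function $\xi(f_\alpha)$ on $\X_0$, which is a unit of $R$.

The vector fields of $\g$ on the open subset $V_\alpha^-\times L_\alpha$ of
$G/R_u(L_\alpha B)$ commute with right translation by $L_\alpha$. Hence
$\varphi(U)$ lies in the algebra generated by $\mathcal A'$ and the operators
by which $\mathrm{Lie}\,L_\alpha$ acts on the second factor. Up to additive
constants, the operators of $f_\alpha$, $x\in\ft$ and $e_\alpha$ are
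\begin{equation}\label{levi}
\psi,\qquad x+\alpha(x)\psi z,\qquad -(h_\alpha+\psi z)z .
\end{equation}
Put $c=h_\alpha+1$, a central element of $\D$. Define an involutive
automorphism $\theta$ of $\D[\psi^{-p}]$ that fixes $\mathcal A'$ and $\psi$
by
$$
\theta(z)=z+c\psi^{-1},\qquad \theta(x)=x-\alpha(x)c\quad(x\in\ft).
$$
It clearly fixes the first two elements in (\ref{levi}). Also
$\theta(h_\alpha+\psi z)=\psi z-1=z\psi$ and
$z\psi(z+c\psi^{-1})=(h_\alpha+\psi z)z$, so it fixes the third. Thus
$\theta$ fixes $\varphi(U)$ pointwise.

Jacobson's formula gives $(z+c\psi^{-1})^p=z^p+(c^p-c)\psi^{-p}$. Therefore
$$
\theta(z^p)=z^p+\hh_\alpha\psi^{-p},\qquad
\theta(\hat x)=\hat x-\alpha(x)\hh_\alpha ,
$$
and the remaining generators of $k[\X_0]$ are fixed. So $\theta$ induces a
birational automorphism of $\X$ over $\g^*$ that is regular at $(1,\chi)$ and
is the identity modulo $\hh_\alpha$. It moves a general Borel subgroup
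nontrivially inside its parabolic subgroup of type $\alpha$. Hence it is the
element $s_\alpha$ of the Galois group $W$. This proves the first assertion
for simple roots, and conjugation gives it for all roots.

It follows that $\theta$ extends to the algebra (\ref{split}). On
$\Sym(\ft)$ it is the dot action of $s_\alpha$, so it maps $\End_R(M_\lam)$
to $\End_R(M_{s_\alpha\cdot\lam})$. By the Skolem--Noether theorem for the
local ring $R$, this map is conjugation by an $s_\alpha$-semilinear
bijection $\sigma:M_\lam\to M_{s_\alpha\cdot\lam}$. As $\theta$ fixes
$\varphi(U)$ and $O$, the map $\sigma$ is $\hU$-linear. Composites of such
maps give all the $\sigma_w$.

Suppose that the simple root $\alpha$ lies in $\Phi_\lam$. Then $c$ acts on
$M_\lam$ by $\eta(h_\alpha)\in\hh_\alpha R$. So $\theta$ is the identity on
$\End_R(M_\lam)$ modulo $\hh_\alpha$, and $\sigma$ is a scalar modulo
$\hh_\alpha$. After multiplying by a unit of $R$ we have
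$\sigma\equiv1\pmod{\hh_\alpha}$. For general $\beta\in\Phi_\lam$, choose $w$
with $\alpha=w\beta$ simple. Then $\alpha\in\Phi_{w\cdot\lam}$. If $\sigma$
is the normalized map on $M_{w\cdot\lam}$, then
$\sigma_{s_\beta}=\sigma_w^{-1}\sigma\sigma_w$ is congruent to $1$ modulo
$\hh_\beta$.
\end{proof}

\begin{lem}\label{proj}
The $\hU$-module $M_\lam$ is projective.
\end{lem}

\begin{proof}
The algebra $U$ has finite global dimension and $\hU$ is flat over $U$. Every
simple $\hU$-module $L$ satisfies $L=\hU\otimes_UL$, so it has finite
projective dimension. Since $\hU$ is finite over the complete local ring
$O$, it has finite global dimension.

Take a finite projective resolution of $M_\lam$. All its terms, and $M_\lam$
itself, are $O$-free, so it remains exact modulo $\m$. Thus
$M_\lam/\m M_\lam$ has finite projective dimension over the Frobenius algebra
$U_\chi=\hU/\m\hU$, and is therefore projective. Since $M_\lam$ is $O$-free,
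Nakayama's lemma shows that its projective cover is an isomorphism.
\end{proof}

From now on we take $\sigma_1=1$.

\begin{lem}\label{poles}
We have $\Hom_{\hU}(M_\mu,M_\lam)=0$ for $\mu\notin W\cdot\lam$. The
$\sigma_v$ with $v\in W_\lam$ form a left $K$-basis of $E_\lam\otimes_OF$, and
$\sigma_v\sigma_{v'}\in R^\times\sigma_{vv'}$. If
$x=\sum_vx_v\sigma_v$ lies in $E_\lam$, then $\Delta_\lam x_1\in R$.
\end{lem}

\begin{proof}
By Lemmas \ref{geom} and \ref{inter},
\begin{equation}\label{decomp}
M_\lam\otimes_OK=\bigoplus_{w\in W}M_\lam\otimes_{R,w}K
\cong\bigoplus_{w\in W}M_{w\cdot\lam}\otimes_RK .
\end{equation}
By Lemma \ref{fibres}, the modules $M_\mu\otimes_RK$ are absolutely simple
and pairwise non-isomorphic. Homomorphism spaces between the $M_\mu$ have no
$O$-torsion, so the first assertion follows. We also get
$\dim_F(E_\lam\otimes_OF)=|W||W_\lam|$. The $\sigma_v$ are semilinear for
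distinct automorphisms of $K$, so they are $K$-linearly independent and form
a basis. The map $\sigma_v\sigma_{v'}\sigma_{vv'}^{-1}$ is an $R$-linear
automorphism commuting with $\hU$, hence a unit of $R$.

Realize $M_\lam$ as a direct summand of a free $\hU$-module. Then
$x\in E_\lam$ is given by a matrix $(u_{ij})$ over $\hU$, and we set
$\tau_M(x)=\sum_i\tau(u_{ii})\in O$. This is $\tau$ applied to the
Hattori--Stallings trace of $x$. It can be computed over $K$ from the
diagonal blocks of $x$ in (\ref{decomp}).

For $v\ne1$, the map $x_v\sigma_v$ permutes the summands without fixing any,
and contributes nothing. The element $x_1$ acts on the $w$-th summand by
$w(x_1)$. That summand is the Galois twist by $w$ of $M_\lam\otimes_RK$, so
its character has coefficient $w(\gamma_\lam^{-1})$ in $\tau$. Hence
$$
\tau_M(x)=\Tr_{K/F}(\gamma_\lam^{-1}x_1).
$$
Apply this to $fx$ for all $f\in R$. By Lemmas \ref{geom} and \ref{fibres}
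we obtain $x_1\in\gamma_\lam\Delta^{-1}R=\Delta_\lam^{-1}R$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}:}\quad Only part 3) is left.
Define a pairing on $E_\lam\otimes_OF$ by $(x,y)=\Delta_\lam\,(xy)_1$. It is
$K$-linear for left multiplication on $x$ and for right multiplication on
$y$. By Lemma \ref{poles} it takes values in $R$ on $E_\lam$, and the
determinant of the matrix $\bigl((\sigma_v,\sigma_{v'})\bigr)$ is a unit
times $\Delta_\lam^{|W_\lam|}$.

Let $v=w\omega$ with $w\in W(\Phi_\lam)$. Expanding the product expresses
$\nabla_v$ in terms of the $\sigma_{w'\omega}$ with $w'\le w$ in the Bruhat
order of $W(\Phi_\lam)$. Up to a unit, the coefficient of $\sigma_v$ is
$$
\prod_{\beta\in\Phi_\lam^+,\ v^{-1}\beta<0}\hh_\beta^{-1}
\qquad\text{or}\qquad
\prod_{\beta\in\Phi_\lam^+,\ v\beta<0}\hh_\beta^{-1},
$$
according as coefficients are written on the left or on the right. In either
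product, a given $\beta\in\Phi_\lam^+$ occurs for exactly half of the
elements $v\in W_\lam$. So the determinants of the two triangular transition
matrices multiply to a unit times $\Delta_\lam^{-|W_\lam|}$.

The matrix $\bigl((\nabla_v,\nabla_{v'})\bigr)$ therefore has entries in $R$
and unit determinant. Write $x\in E_\lam$ as $\sum_vf_v\nabla_v$ with
$f_v\in K$. All the $(x,\nabla_{v'})$ lie in $R$, and hence so do all the
$f_v$.\hfill$\square$

\section{Proof of Theorem \ref{main2}}

The plan is to express the length of $Z(\lam)$ through the dimension of the
simple $E_\lam$-module, and then to compute that dimension inside the
commutative ring $R$. Put $\overline M_\lam=M_\lam/\m M_\lam$. This is a
projective $U_\chi$-module. Since $M_\lam$ is $R$-free and $R/\m R$ has length
$|W|$, it has a filtration with $|W|$ factors, each isomorphic to $Z(\lam)$.

\begin{lem}\label{block}
We have $L(\lam)\cong L(\mu)$ if and only if $\mu\in W\cdot\lam$. All
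composition factors of $Z(\lam)$ are isomorphic to $L(\lam)$. If their number
is $m$, and $d=\dim\Hom_{\hU}(M_\lam,L(\lam))$, then $dm=|W_\lam|$.
\end{lem}

\begin{proof}
The map $\sigma_w$ induces $Z(\lam)\cong Z(w\cdot\lam)$, and hence
$L(\lam)\cong L(w\cdot\lam)$. By projectivity,
$\Hom_{\hU}(M_\mu,M_\lam)$ is $O$-free and reduces modulo $\m$ to
$\Hom_{U_\chi}(\overline M_\mu,\overline M_\lam)$. Suppose that $L(\mu)$ is a
composition factor of $Z(\lam)$. The projective module $\overline M_\mu$ maps
onto $L(\mu)$, so the latter space is nonzero. Thus $\mu\in W\cdot\lam$ by
Theorem \ref{main1}. This proves the first two assertions.

The module $\overline M_\lam$ has length $|W|m$, so its endomorphism ring has
dimension $d|W|m$. On the other hand, $E_\lam$ has rank $|W||W_\lam|$ over
$O$.
\end{proof}

By Lemma \ref{inter}, the operators $\hh_\beta^{-1}(1-s_\beta)$ preserve $R$.
So $\NH$ acts on $R$, with $x\in Y$ acting by $\hat x$ and $\partial_\beta$ by
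this operator. Let $J_\lam$ be the largest ideal of $R$ that is contained in
$\m_R$ and stable under all $\partial_\beta$ with $\beta\in\Phi_\lam$. It is
$W_\lam$-stable, because $W_\lam$ permutes these operators.

\begin{lem}\label{key}
With $d$ as in Lemma \ref{block}, we have $d=\dim R/J_\lam$.
\end{lem}

\begin{proof}
By Lemma \ref{block}, $M_\lam$ is a direct sum of $d$ copies of the
projective cover of $L(\lam)$ over $\hU$. Hence $E_\lam$ is a matrix ring of
size $d$ over a local ring. Its radical is its only maximal two-sided ideal,
and is the annihilator of the right module $Q=\Hom_{\hU}(M_\lam,L(\lam))$.

The socle of $Q$ as an $R$-module is
$$
\Hom_{\hU}(M_\lam/\m_RM_\lam,L(\lam))=\Hom_{U_\chi}(Z(\lam),L(\lam))=k .
$$
So the dual $R$-module $Q^*$ is cyclic. Hence $d=\dim R/I$, where
$I=R\cap\rad E_\lam$ is its annihilator. We show that $I=J_\lam$, using the
relations
\begin{equation}\label{rel}
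\sigma_vf=v(f)\sigma_v,\qquad
\nabla_\beta f=s_\beta(f)\nabla_\beta+\partial_\beta(f)
\qquad(f\in R).
\end{equation}
If $f\in I$, the first relation gives $s_\beta(f)\in I$, and then the second
gives $\partial_\beta(f)\in I$. Thus $I\subset J_\lam$.

Conversely, Theorem \ref{main1} shows that $R$, the $\nabla_\beta$ and the
$\sigma_v$ generate $E_\lam$. By (\ref{rel}), the right ideal $J_\lam E_\lam$
is therefore two-sided. It is proper, since its elements map $M_\lam$ into
$\m_RM_\lam$. So it lies in $\rad E_\lam$, and $J_\lam\subset I$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}:}\quad By the two lemmas it is
enough to show that $\dim R/J_\lam=d_\lam$. Let $\varepsilon:R\to k$ be the
residue map. It kills every $\hat x$, so there is a linear map
$$
\iota:k\otimes_S\NH\to\Hom_k(R,k),\qquad 1\otimes a\mapsto\varepsilon\circ a .
$$
The common kernel of the forms $\varepsilon\circ a$ with $a\in\NH_\lam$ lies
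in $\m_R$ and is $\NH_\lam$-stable. It is an ideal by the Leibniz rule, and it
contains every $\NH_\lam$-stable ideal inside $\m_R$. So it equals $J_\lam$.
Hence $\dim R/J_\lam$ is the rank of the composite
$$
k\otimes_S\NH_\lam\longrightarrow k\otimes_S\NH
\overset{\iota}{\longrightarrow}\Hom_k(R,k).
$$
The first map has rank $d_\lam$ by Lemma \ref{KK}. It remains to see that
$\iota$ is injective.

Choose $\lam_0\in X$ with $\langle\lam_0,\alpha^\vee\rangle=-1$ for all simple
$\alpha$. Then $\Phi_{\lam_0}=\Phi$ and $W_{\lam_0}=W$. Consider the baby
Verma modules of highest weight $\lam_0$ and $p$-character $t\chi$, for
$t\in k$. The one with $t=0$ is simple by Lemma \ref{trace}. Simplicity is an
open condition, and $t\chi$ is $T$-conjugate to $\chi$ for $t\neq0$. So
$Z(\lam_0)$ is simple. Lemmas \ref{block} and \ref{key} now give
$\dim R/J_{\lam_0}=|W|$. Thus $\iota$ has rank $|W|$, and is
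injective.\hfill$\square$

\section{Closed formula for the length of $Z(\lam)$}

We now evaluate $m_\lam$. Write
$$
m_\lam=|\Omega_\lam|\,c_\lam,\qquad c_\lam=|W(\Phi_\lam)|/d_\lam .
$$
Up to homotopy, $\B_\lam\subset\B$ is the inclusion
$G_\lam^\vee/T^\vee\subset G^\vee/T^\vee$. So $c_\lam$ depends only on $p$
and the $W$-conjugacy class of $\Phi_\lam$. It is multiplicative over the
components of $\Phi$. We may therefore assume that $G$ is simple and simply
connected. Cohomology has coefficients in $\F_p$, and degrees are complex
codimensions.

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots. Write the highest coroot
as $-\alpha_0^\vee=\sum_{i\ge1}n_i\alpha_i^\vee$ and put $n_0=1$. Using
$W\ltimes p\Z\Phi$, move a representative of $\lam+\rho$ to a point $\nu$ of
the closed fundamental alcove. Label the nodes of the extended Dynkin diagram
of $\Phi^\vee$ by
$$
\kappa_i=\langle\nu,\alpha_i^\vee\rangle+p\,\delta_{i,0}\ge0,
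\qquad\text{so that}\quad\sum_{i=0}^\ell n_i\kappa_i=p .
$$
We use the standard description of stabilizers in an extended affine Weyl
group. Up to conjugacy, the nodes with $\kappa_i=0$ form a base of
$\Phi_\lam^\vee$. The group $X/\Z\Phi$ acts by diagram automorphisms, and
$\Omega_\lam$ is isomorphic to the subgroup fixing the labelling
$(\kappa_i)$. The other factor of $m_\lam$ is given by our third main result.

\begin{thm}\label{main3}
We have $c_\lam=1$ unless $(\kappa_i)$ is supported at a single node $i$ with
$n_i=p$. In that case $c_\lam$ is given by the following table, where
$a+b=n$.
$$
\begin{array}{c|c|c|c}
\Phi^\vee&\Phi_\lam^\vee&p&c_\lam\\\hline
B_n&D_a+B_b\ \ (a\ge2,\ b\ge0)&2&2^{\min(a-1,\,b)}\\
C_n&C_a+C_b\ \ (a,b\ge1)&2&1\\
D_n&D_a+D_b\ \ (a,b\ge2)&2&2^{\min(a,b)-1}\\
G_2&A_2&3&1\\
F_4&B_4&2&1\\
E_7&A_7&2&8\\
E_8&A_8&3&9\\
E_8&D_8&2&16\\\hline
\multicolumn{3}{c|}{\text{all other cases}}&p
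\end{array}
$$
\end{thm}

Put $H=H^*(\B_\lam)$. Let $C\subset H$ be the image of $H^*(\B)$, and $C^+$
its part of positive degree. The following lemma is close to the structure
theory of nil-Hecke algebras at torsion primes in \cite{NPSZ}.

\begin{lem}\label{free}
The $C$-module $H$ is free. Hence $c_\lam=\dim H/C^+H$, and this number is a
power of $p$. If $\Psi\subset\Phi_\lam$ is a Levi subsystem of $\Phi$, then
$c_\lam\le[W(\Phi_\lam):W(\Psi)]$.
\end{lem}

\begin{proof}
The operators $\partial_\beta$, for $\beta$ simple in $\Phi_\lam$, act on $H$
and preserve $C$. By Lemma \ref{KK}, any nonzero element of $H$ is sent by
some product of them to an element with nonzero constant term. So $C$ has no
nonzero proper ideal stable under them.

Take a composition series of $H$ over the algebra generated by $C$ and these
operators. The operators lower degrees, so each factor contains a vector
$v\ne0$ killed by all of them. By the Leibniz rule, the map $f\mapsto fv$
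from $C$ to the factor commutes with them. It is therefore an isomorphism.
So $H$ is free over $C$, of rank $\dim H/\dim C=c_\lam$. This integer divides
$m_\lam$, which divides $p^N$ by Theorem \ref{main2}.

For a standard Levi subsystem $\Psi$, the flag variety of $\Psi^\vee$ is a
Schubert variety in $\B$, so restriction to it is surjective. By conjugation
the same holds for every Levi subsystem. If $\Psi\subset\Phi_\lam$, this
restriction factors through $C$, and so $d_\lam\ge|W(\Psi)|$.
\end{proof}

We also need two published computations.

(A) (\cite[Theorem 2.1]{TW}) Put $r=n$ in type $B_n$ and $r=n-1$ in type
$D_n$. The integral cohomology of the flag variety is generated by the
standard classes $x_1,\dots,x_n$ of degree one and by $y_1,\dots,y_r$, where
$2y_j$ is the $j$-th elementary symmetric function of the $x_i$. With $y_j=0$
for $j>r$, one has $y_j^2\equiv y_{2j}\pmod2$.

(B) (\cite{K}; see also the table in \cite[\S4]{PSZ}) For a complex
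semisimple group $\Gamma$, let $\mathrm{Ch}(\Gamma)$ be the mod $p$ cohomology
of its flag variety divided by the ideal generated by the characters of a
maximal torus. For simply connected $\Gamma$, it has generators of degrees
$3,5,9$ for $(E_7,p=2)$, of degrees $3,5,9,15$ for $(E_8,p=2)$, and of degrees
$4,10$ for $(E_8,p=3)$. Moreover, with $\deg t_j=j$,
$$
\mathrm{Ch}(\mathrm{SL}_8/\mu_2)=\F_2[t_1]/(t_1^8),\qquad
\mathrm{Ch}(\mathrm{SL}_9/\mu_3)=\F_3[t_1]/(t_1^9),
$$
$$
\mathrm{Ch}(\mathrm{HSpin}_{16})=\F_2[t_1,t_3,t_5,t_7]/(t_1^8,t_3^4,t_5^2,t_7^2).
$$

\noindent{\bf Proof of Theorem \ref{main3}:}\quad The torsion subgroup of
$\Z\Phi^\vee/\Z\Phi_\lam^\vee$ has order $\gcd\{n_i\mid\kappa_i\ne0\}$, which
divides $p$. If this order is $1$, then $\Phi_\lam$ is a Levi subsystem and
$c_\lam=1$. Otherwise the equation $\sum n_i\kappa_i=p$ forces the labelling
to be supported at one node $i$ with $n_i=p$. The extended Dynkin diagrams
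give the following four groups of cases for $(\Phi^\vee,\Phi_\lam^\vee)$.
\smallskip

{\it Case 1:} $(C_n,C_a+C_b)$, $(F_4,B_4)$ and $(G_2,A_2)$. The space
$G^\vee/G_\lam^\vee$ is homotopy equivalent to a quaternionic Grassmannian,
the Cayley plane and the $6$-sphere respectively. These are simply connected
and have no odd-dimensional cohomology. The Serre spectral sequence of
$G^\vee/T^\vee\to G^\vee/G_\lam^\vee$ degenerates, so restriction to the fibre
is surjective. Hence $c_\lam=1$.
\smallskip

{\it Case 2:} $(B_n,D_a+B_b)$ and $(D_n,D_a+D_b)$. Use (A), marking the data
of the two factors by one and two primes. Thus
$\dim H=a!\,b!\,2^{r'+r''}$. The product rule for elementary symmetric
functions shows that $y_j$ restricts to $y_j'+y_j''$ modulo $2$.

The classes $x_i$ generate a subalgebra of $H$ of dimension at most $a!\,b!$,
because the elementary symmetric functions in the $x_i'$ and in the $x_i''$
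vanish modulo $2$. Over this subalgebra, $C$ is spanned by the square-free
monomials in the $y_j'+y_j''$ with $j\le\max(r',r'')$. Hence
$c_\lam\ge2^{\min(r',r'')}$.

In $H/C^+H$ we have $x_i=0$ and $y_j'=y_j''$. So this quotient is spanned by
the square-free monomials in the $y_j'$ with $j\le\min(r',r'')$. By Lemma
\ref{free}, $c_\lam=2^{\min(r',r'')}$, as in the table.
\smallskip

{\it Case 3:} $(E_7,A_7)$, $(E_8,A_8)$ and $(E_8,D_8)$. In the simply
connected cover of $G^\vee$, the subgroup $\Gamma$ with roots
$\Phi_\lam^\vee$ is $\mathrm{SL}_8/\mu_2$, $\mathrm{SL}_9/\mu_3$ and
$\mathrm{HSpin}_{16}$ respectively. By (B), $H/C^+H$ is the quotient of
$\mathrm{Ch}(\Gamma)$ by one homogeneous element, possibly zero, in each of
the listed degrees.

In the first two cases this gives $c_\lam\in\{3,5,8\}$ and
$c_\lam\in\{4,9\}$. As $c_\lam$ is a power of $p$, it equals $8$ and $9$
respectively.

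In the third case, the components of $\mathrm{Ch}(\Gamma)$ in degrees
$0,\dots,7$ have dimensions $1,1,1,2,2,3,4,5$, with sum $19$. In these degrees
the multiples of an element of degree $3$ span at most $7$ dimensions, and
those of an element of degree $5$ span at most $3$. So $c_\lam\ge9$. The Levi
subsystem $D_7$ gives $c_\lam\le16$. Hence $c_\lam=16$.
\smallskip

{\it Case 4:} the remaining pairs, namely
$$
\begin{array}{ll}
p=2:&(G_2,2A_1),\ (F_4,A_1+C_3),\ (E_6,A_1+A_5),\\
&(E_7,A_1+D_6),\ (E_8,A_1+E_7);\\
p=3:&(F_4,2A_2),\ (E_6,3A_2),\ (E_7,A_2+A_5),\ (E_8,A_2+E_6);\\
p=5:&(E_8,2A_4).
\end{array}
$$
After a diagram automorphism from $X/\Z\Phi$, the nodes $0$ and $i$ are the
ends of a chain of simple bonds with marks $1,2,\dots,p$. The node $0$ is
then an end of a component $A_{p-1}$ of $\Phi_\lam^\vee$. Deleting it leaves a
standard Levi subsystem whose Weyl group has index $p$. So $c_\lam\le p$.

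The map $H_2(\B_\lam;\Z)\to H_2(\B;\Z)$ is the inclusion
$\Z\Phi_\lam\subset\Z\Phi$. Its index is the coefficient of $\alpha_i$ in
$-\alpha_0$. This equals $n_i=p$, since $\alpha_i$ and $\alpha_0$ have the same
length. So restriction is not surjective in degree one, and $c_\lam>1$. By
Lemma \ref{free}, $c_\lam=p$.\hfill$\square$
\medskip

In exceptional types, $\Omega_\lam$ can be nontrivial only for $E_6$ with
$p=3$ and for $E_7$ with $p=2$. In each of these cases exactly two labellings
are fixed by $X/\Z\Phi$. They have types $D_4$, $3A_2$ and $E_6$, $A_7$
respectively. We obtain the following list.

\begin{cor}
Let $G$ be simply connected of exceptional type. Then $\dim L(\lam)=p^N$
except in the cases below. Each entry accounts for one simple module, and
gives the type of $\Phi_\lam^\vee$ followed by $\dim L(\lam)$.
$$
\begin{array}{c|c|l}
G&p&\\\hline
G_2&2&2A_1:\ 2^{5}\\
F_4&2&A_1+C_3:\ 2^{23}\\
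F_4&3&2A_2:\ 3^{23}\\
E_6&2&A_1+A_5:\ 2^{35}\\
E_6&3&D_4:\ 3^{35};\quad 3A_2:\ 3^{34}\\
E_7&2&E_6:\ 2^{62};\quad A_1+D_6:\ 2^{62};\quad A_7:\ 2^{59}\\
E_7&3&A_2+A_5:\ 3^{62}\\
E_8&2&A_1+E_7:\ 2^{119};\quad D_8:\ 2^{116}\\
E_8&3&A_2+E_6:\ 3^{119};\quad A_8:\ 3^{118}\\
E_8&5&2A_4:\ 5^{119}
\end{array}
$$
\end{cor}

\begin{rem}
Let $G=\mathrm{Spin}_{2n}$ and $p=2$, and let $\lam+\rho$ be the $a$-th
fundamental weight, with $2\le a<n/2$. Then $|\Omega_\lam|=2$ and
$c_\lam=2^{a-1}$, so $Z(\lam)$ has length $2^a$. Thus in characteristic $2$ the
length of a baby Verma module with regular nilpotent $p$-character can grow
exponentially with the rank of a simple group. For odd $p$ and simple $G$,
Theorem \ref{main3} shows that it is at most $p^2$.
\end{rem}

\end{document}
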